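\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nrm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\trim}{trim}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{invariant}[thm]{Invariant}

\title{Low-Rank Recovery For All,\\ Measurement-Optimal and in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em low-rank recovery system} takes $m$ linear measurements of an
$n$-by-$n$ matrix $X$ and later produces, in factored form, a matrix
$\wh X$ with
\[\|\wh X-X\|_F\le \frac{C}{\sqrt r}\nrm{X-X_r}_*.\]
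Here $X_r$ is the best rank-$r$ approximation to $X$ and $\nrm{\cdot}_*$
is the sum of the singular values. This is the $\ell_2/\ell_1$ guarantee
of sparse recovery, with singular values in place of entries. We work in
the ``forall'' model, so one measurement map must serve every $X$.

The optimal number of measurements is $\Theta(nr)$. To our knowledge,
every earlier forall system needs time $\Omega(n^2)$ to decode, even for
$r=1$. We give a system with $O(nr)$ measurements whose randomized decoder
runs in time $nr^2\log^{O(1)}(n/\delta)$, where $\delta\nrm{X}_F$ is an
additive tolerance. The time is sublinear in the size of $X$ for $r$ up to
about $\sqrt n$, and nearly linear in the size of the output for
polylogarithmic $r$. The system withstands noise and the arbitrary
corruption of a constant fraction of its measurements.

We deduce a $(1+\epsilon)$-approximation in nuclear norm from
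$O(nr/\epsilon^2)$ measurements, and prove that this is optimal in all
three parameters. We also obtain forall phase retrieval, and forall
recovery of tensors of constant order and rank, from $O(n)$ measurements
in nearly linear time.
\end{abstract}

\section{Introduction}

\subsection{Description of Problem}

Porat and Strauss~\cite{PS12} asked for three things at once from a sparse
recovery system: the least possible number of measurements, correctness on
all signals, and a decoder that runs in less time than it takes to write
the signal down. They achieved this for $k$-sparse approximation in
$\R^N$ under the $\ell_1/\ell_1$ guarantee, in time about
$k(N/k)^{1/\ell}$ for any constant $\ell$. Gilbert, Li, Porat and
Strauss~\cite{GLPS17} reduced the time to $k^{1+\beta}\log^{O(1)}N$ for any
constant $\beta>0$, under restrictions on the parameters. They identified
the mixed-norm guarantee $\ell_2/\ell_1$ as a harder problem.

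We meet the same three demands in the other basic model of compressed
sensing, that of low-rank matrices~\cite{RFP10}. We do so with the
mixed-norm guarantee. The signal is any $X\in\R^{n\times n}$; rectangular
matrices are padded with zeros. A linear map
$\Phi:\R^{n\times n}\to\R^m$ is fixed in advance. The decoder receives
$\mu=\Phi X+\nu$, where $\nu$ is arbitrary noise, and returns two
$n$-by-$O(r)$ factors of an approximation $\wh X$. Phase retrieval,
covariance sketching and quantum state tomography all have this form.

For diagonal $X$, the norms $\nrm{\cdot}_F$ and $\nrm{\cdot}_*$ become
$\ell_2$ and $\ell_1$, and the guarantees become those for vectors. The
measurement budgets differ, however. Our theorem does not improve the
bounds for sparse vectors; see Section~\ref{sec:open}.

\subsection{Advantages over Previous Work}

\paragraph{Earlier forall systems are slow.}
Gaussian measurements achieve $m=O(nr)$~\cite{RFP10,CP11}, but the map has
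$n^3r$ coefficients. Measurements $a^TXb$ with Gaussian $a,b$ achieve the
same count~\cite{CZ15,CCG15} and have an iterative decoder~\cite{FSu19}.
They still take time $n^2r$ just to read. Pauli measurements~\cite{Liu11}
have a short description, but the count loses logarithmic factors and the
decoder solves a convex program on $n$-by-$n$ matrices. The explicit
algebraic system of Forbes and Shpilka~\cite{FS12} is for exact rank and
exact measurements. Table~\ref{table:previous} compares these results.

\paragraph{Earlier fast systems miss some signals.}
The sketches of numerical linear algebra~\cite{CW09,TYUC17} record $XS$ and
$S'X$ for thin random matrices $S,S'$, and decode in time $O(nr^2)$. They
are correct only in the ``foreach'' model, where $X$ is chosen
independently of the sketch. Indeed, every such sketch vanishes on some
matrices of rank one. Matrix completion~\cite{CR09} has cheap
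measurements, but must assume that the singular vectors are spread out. We
match the foreach decoding time up to logarithmic factors, with no
assumption on $X$.

\paragraph{Phase retrieval.}
The case of constant rank is already of interest. A vector in
$\mathbb C^n$ can be recovered stably, in the forall model, from $O(n)$
Gaussian intensity measurements~\cite{CL14}; the measurement vectors alone
take $n^2$ space. Coded diffraction patterns can be applied with the FFT,
but the guarantees of~\cite{CLS15,GKK17} are foreach and use
$n\log^{\Theta(1)}n$ measurements. The stable form of the polarization
method~\cite{ABFM14} uses order $n\log n$ measurements. We get $O(n)$
measurements, nearly linear time, stability and the forall guarantee
together.

\begin{table}
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
Paper & A/E & Measurements & Decode time & Guarantee\\
\hline
\cite{CW09,TYUC17} & E & $nr$ & $nr^2$ & Frobenius/Frobenius\\
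\cite{RFP10,CP11} & A & $nr$ & SDP & Frobenius/nuclear\\
\cite{Liu11} & A & $nr\log^6n$ & SDP & Frobenius/nuclear\\
\cite{CZ15,CCG15} & A & $nr$ & SDP & Frobenius/nuclear\\
\cite{FSu19} & A & $nr$ & $\ge n^2r$ & rank $r$, with noise\\
\cite{FS12} & A & $nr$ & $\ge n^2$ & rank $r$, no noise\\
\hline\hline
This paper & A & $nr$ & $nr^2\log^{O(1)}n$ & Frobenius/nuclear\\
\hline\hline
Lower bound & A & $nr$ & $nr$ & rank $r$, no noise\\
\hline
\end{tabular}
\caption{\footnotesize Low-rank recovery systems, up to constant factors.
``A'' means forall and ``E'' means foreach. ``SDP'' is a semidefinite
program in about $n^2$ variables. Our time is stated for
$\delta=n^{-O(1)}$.}
\label{table:previous}
\end{table}

\subsection{Overview of Results and Techniques}

Each of our measurements has the form $a^TXb$. Dense vectors $a,b$ detect
every matrix but are slow. Sparse vectors are fast but miss matrices with
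few nonzero entries. We use vectors that are sparse in a fixed redundant
frame.

First, we choose an isometry $F:\R^n\to\R^{2n}$, computed by two Hadamard
transforms, that spreads a constant fraction of the energy of {\em every}
vector over roughly $n/\log n$ coordinates. A random signed sum of roughly
$\log n$ rows of $F$ then detects any given vector with constant
probability. We call such a sum a {\em probe}. Sparse projection after a
Hadamard transform is due to Ailon and Chazelle~\cite{AC09}, in the foreach
model. Indyk~\cite{Ind07} used uncertainty principles to spread all vectors
at once.

Second, we arrange the probes so that no logarithm is lost in $m$. We fix
$O(n)$ probes $a_i$ that embed $\ell_2^n$ into $\ell_1$ with constant
distortion, and pair each with $O(r)$ fresh probes $b$. Such embeddings
extend from vectors to matrices, as in Indyk and Szarek~\cite{IS10}, so the
measurements have the right size in expectation. The arrangement matters
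for the deviation over all low-rank matrices. It reduces that deviation to
the norm of a matrix with {\em independent entries}, for which a sharp
bound is available.

Third, we decode without ever forming an $n$-by-$n$ matrix. As
in~\cite{PS12}, a Weak system makes constant progress and a Toplevel system
iterates it. Our Weak step back-projects the signs of the residual and
truncates twice, following Foucart and Subramanian~\cite{FSu19}. The
treatment of outliers and the geometric step sizes follow work on
subgradient methods, such as~\cite{CCDDDD21}. The main new ingredient is
the measurement map, which lets each step run in time nearly linear in $n$.

Let $\trim(v)$ be the $\ell_1$ norm of $v\in\R^m$ after its
$\lfloor\kappa m\rfloor$ entries of largest magnitude are deleted.

\begin{thm}\label{thm:main}
There are absolute constants $C\ge1$ and $\kappa>0$ with the following
property. For all $1\le r\le n$ there is a linear map
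$\Phi:\R^{n\times n}\to\R^m$ with $m=O(nr)$, normalized so that
$\nrm{Z}_F\le\nrm{\Phi Z}_1\le C\nrm{Z}_F$ whenever $Z$ has rank at most
$r$, and there is a decoder as follows. For every $X$, every $\nu\in\R^m$
and every $0<\delta\le1/2$, given $\Phi X+\nu$, it returns the factors of a
matrix $\wh X$ of rank $O(r)$ such that
\[
\|\wh X-X\|_F\le \frac{C}{\sqrt r}\nrm{X-X_r}_*+C\trim(\nu)+\delta\nrm{X}_F
\]
with probability at least $1-\delta$. With $D=O(\log n\log\log n)$, the map
is stored in $O(nrD)$ words and the decoder runs in time
$O\big(nr^2D\log(n/\delta)\log(1/\delta)\big)$.
\end{thm}

Note: The map is obtained by the probabilistic method and then fixed. It
does not depend on $\delta$. The probability in the theorem is only over
fresh coins that the decoder uses to start power iterations. So $X$ and
$\nu$ may depend on $\Phi$ and on all earlier outputs. With exact singular
value decompositions in place of power iterations, the decoder is
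deterministic and takes polynomial time. We have not optimized constants.

\subsection{Organization of this paper}

Section~\ref{sec:defs} fixes notation and states the results we quote.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}: the Weak system is in
Section~\ref{sec:weak}, the fast map in Section~\ref{sec:sublinear}, and
the Toplevel system in Section~\ref{sec:toplevel}.
Section~\ref{sec:conseq} gives the consequences and the lower bound.
Section~\ref{sec:open} lists open problems.

\section{Preliminaries and Definitions}\label{sec:defs}

\paragraph{Notation.}
The singular values of $X$ are $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$, and
$X_s$ keeps the first $s$ terms of a singular value decomposition (SVD).
The operator, Frobenius and nuclear norms are $\nrm{X}$, $\nrm{X}_F$ and
$\nrm{X}_*$. We use $\ip{X,Y}=\operatorname{tr}X^TY\le\nrm{X}\nrm{Y}_*$,
and $\nrm{X}_*\le\sqrt s\nrm{X}_F$ when $X$ has rank at most $s$.
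Logarithms are natural. By padding, $n\ge16$ is a power of two.

\paragraph{Model of computation.}
Real arithmetic and Gaussian samples have unit cost. As is customary, the
SVD of a $t$-by-$t$ matrix costs $O(t^3)$. A low-rank matrix is stored as
$UV^T$. If the factors have $t$ columns, two QR factorizations give its SVD
in time $O(nt^2)$.

\paragraph{Quoted results.}
We use four known results. The first concerns the $n$-by-$n$ orthogonal
Walsh--Hadamard matrix $H$.

\begin{lemma}[Burstein, Iosevich and Krause~\cite{BIK26}]\label{lem:rip}
There is an absolute $C_0$ such that, if
$C_0k\log(2en/k)\log(2k)\le n/2$, then some set $\Omega$ of $n/2$ rows of
$H$ satisfies
$\big|2\nrm{H_\Omega x}_2^2-\nrm{x}_2^2\big|\le\frac12\nrm{x}_2^2$ for all
$k$-sparse $x$.
\end{lemma}

The older bound of Rudelson and Vershynin~\cite{RV08} would also do. It
gives $D=O(\log^4n)$ in Theorem~\ref{thm:main} and changes nothing else.

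\begin{lemma}[Symmetrization and contraction~{\cite[Chapters 4 and 6]{LT91}}]
\label{lem:contract}
Let $w_1,\dots,w_m$ be independent bounded random vectors in a Euclidean
space, and let $\mathcal Z$ be a bounded subset of that space. Let
$\phi:\R\to\R$ be $1$-Lipschitz with $\phi(0)=0$. With independent uniform
signs $\varepsilon_j$,
\[
\E\sup_{z\in\mathcal Z}\Big|\sum_j\big(\phi(\ip{w_j,z})-\E\phi(\ip{w_j,z})\big)\Big|
\le4\,\E\sup_{z\in\mathcal Z}\Big|\Big\langle\sum_j\varepsilon_jw_j,z\Big\rangle\Big|.
\]
\end{lemma}

\begin{lemma}[Bandeira and van Handel~\cite{BvH16}]\label{lem:bvh}
Let $R$ be a $p$-by-$q$ matrix of independent centered Gaussians with
variances $v_{ij}$. Let $v$ be the largest row or column sum of $(v_{ij})$.
Then
$\E\nrm{R}=O\big(\sqrt v+\sqrt{\max_{ij}v_{ij}\cdot\log\min(p,q)}\big)$.
\end{lemma}

\begin{lemma}[Power iteration~\cite{HMT11}]\label{lem:power}
Let $W\in\R^{n\times n}$ and $2\le t\le n/2$. Let $\Gamma$ be an
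$n$-by-$2t$ standard Gaussian matrix, let $W'=(WW^T)^qW$, and let $P$ be
the orthogonal projection onto the range of $W'\Gamma$. Then
\[
\nrm{W-PW}^{2q+1}\le\nrm{W'-PW'}\quad\text{and}\quad
\E\nrm{W'-PW'}\le9\sqrt n\,\sigma_{t+1}(W)^{2q+1}.
\]
Hence, by Markov's inequality, $\nrm{W-PW}\le2\sigma_{t+1}(W)$ except with
probability at most $9\sqrt n\,4^{-q}$.
\end{lemma}

When $t>n/2$ we take $P=I$, and the last conclusion is trivial.

\paragraph{Parameter summary.}
The target rank is $r$. Estimates have rank at most $s$, updates have rank
at most $2t$, and the map is controlled up to rank $h$. All three are
$\Theta(r)$. The constant $\Lambda$ is the distortion of the map. The noise
level is $\eta$, which the decoder does not know, and $\rho$ is the
decoder's current bound on its error.

\section{Main Result}\label{sec:main}

\subsection{Weak System}\label{sec:weak}

The Weak system is given an estimate and a bound $\rho$ on its error. If
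$\rho$ is well above the noise level, it improves the bound by a constant
factor. In any case it moves the estimate by only $O(\rho)$. It needs the
following property of the map.

\begin{definition}\label{def:robust}
A linear map $\Phi:\R^{n\times n}\to\R^m$ is
{\em $(h,\kappa,\Lambda)$-robust} if, for every $Z$ of rank at most $h$ and
every set $O$ of at most $2\kappa m$ coordinates,
\[
\nrm{Z}_F\le\nrm{\Phi Z}_1\le\Lambda\nrm{Z}_F
\qquad\text{and}\qquad
\nrm{(\Phi Z)_O}_1\le\tfrac18\nrm{Z}_F.
\]
\end{definition}

Given $r$ and $\Lambda\ge1$, put
\begin{equation}\label{eq:params}
\gamma=\frac1{4\Lambda^2},\qquad
s=2r+\lceil128r/\gamma^2\rceil,\qquad
t=\lceil128\Lambda^2s\rceil,\qquad h=2t.
\end{equation}

\begin{lemma}[Weak]\label{lem:weak}
Let $\Phi$ be $(h,\kappa,\Lambda)$-robust. Suppose $\mu=\Phi Y+e+o$, where
$Y$ has rank at most $2r$, $\nrm{e}_1\le\eta$, and $o$ has at most
$\kappa m$ nonzero entries. Let $\wh X$ have rank at most $s$. Then the
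output $\wh X'$ of Algorithm~\ref{algo:weak} satisfies:
\begin{enumerate}
\item[(a)] $\|\wh X'-\wh X\|_F\le2\gamma\Lambda\rho$, always.
\item[(b)] If $\|Y-\wh X\|_F\le\rho$ and $\rho\ge16\eta$, then
$\|Y-\wh X'\|_F\le(1-\gamma/8)\rho$, except with probability at most
$9\sqrt n\,4^{-q}$.
\end{enumerate}
\end{lemma}

\begin{algorithm}
\caption{The Weak system.}\label{algo:weak}
\begin{algorithmic}
\STATE Input: measurements $\mu$, estimate $\wh X$, bound $\rho$, power $q$
\STATE $\chi\leftarrow\sgn(\mu-\Phi\wh X)$, coordinate by coordinate
\STATE $W\leftarrow\Phi^*\chi$ \quad // $\Phi^*$ is the adjoint; $W$ is kept implicitly
\STATE $V\leftarrow PW$, with $P$ as in Lemma~\ref{lem:power}
\STATE $B\leftarrow\wh X+\gamma\rho V$
\RETURN $\wh X'=B_s$
\end{algorithmic}
\end{algorithm}

\begin{proof}
Let $Z=Y-\wh X$, which has rank at most $2s$. We prove four items.
\begin{enumerate}
\item $\nrm{V}_F\le\Lambda$ and $\sigma_{t+1}(W)\le\Lambda/\sqrt t$.
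\item If the power iteration succeeds, then
$\ip{V,Z}\ge\frac12\nrm{Z}_F-2\eta$.
\item If also the hypotheses of (b) hold, then
$\nrm{Y-B}_F\le(1-\gamma/4)\rho$.
\item $\nrm{Y-B_s}_F\le(1+\gamma/8)\nrm{Y-B}_F$.
\end{enumerate}
Items 3 and 4 give (b). For (a), the matrix $B_s$ is at least as close to
$B$ as $\wh X$ is. Hence
$\|B_s-\wh X\|_F\le2\|B-\wh X\|_F\le2\gamma\Lambda\rho$ by Item~1.

\paragraph{Item 1.}
Since $V=PW$ has rank at most $h$,
\[\nrm{V}_F^2=\ip{W,V}=\ip{\chi,\Phi V}\le\nrm{\Phi V}_1\le\Lambda\nrm{V}_F.\]
The same argument gives $\nrm{W_t}_F\le\Lambda$, so
$\sigma_{t+1}(W)\le\Lambda/\sqrt t$.

\paragraph{Item 2.}
Let $O$ be the support of $o$. The residual is $\Phi Z+e+o$. For
$j\notin O$,
\[\chi_j(\Phi Z)_j=|(\Phi Z)_j+e_j|-\chi_je_j\ge|(\Phi Z)_j|-2|e_j|.\]
For $j\in O$ we use $\chi_j(\Phi Z)_j\ge-|(\Phi Z)_j|$. Summing,
\[\ip{W,Z}\ge\nrm{\Phi Z}_1-2\nrm{(\Phi Z)_O}_1-2\eta\ge\tfrac34\nrm{Z}_F-2\eta.\]
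Replacing $W$ by $V$ changes the left side by at most
\[\nrm{W-V}\nrm{Z}_*\le\frac{2\Lambda}{\sqrt t}\sqrt{2s}\,\nrm{Z}_F\le\tfrac14\nrm{Z}_F.\]

\paragraph{Item 3.}
Put $z=\nrm{Z}_F\in[0,\rho]$. Items 1 and 2 give
\[\nrm{Y-B}_F^2=\nrm{Z-\gamma\rho V}_F^2
\le(z^2-\gamma\rho z)+4\gamma\rho\eta+\gamma^2\rho^2\Lambda^2.\]
The first term is convex in $z$, so it is at most $(1-\gamma)\rho^2$. Each
of the other two is at most $\gamma\rho^2/4$. The total is at most
$(1-\gamma/2)\rho^2\le(1-\gamma/4)^2\rho^2$.

\paragraph{Item 4.}
Let $T=B-B_s$ and $u=\nrm{Y-B}_F$, and let $\Pi$ project onto the column
space of $Y$. Since $TB_s^T=0$, we have $\ip{B,T}=\nrm{T}_F^2$ and
$\ip{B,\Pi T}=\nrm{\Pi T}_F^2$. Therefore
\[\ip{Y,T}=\ip{Y-B,\Pi T}+\ip{B,\Pi T}\le u\nrm{\Pi T}_F+\nrm{\Pi T}_F^2,\]
and
\[\nrm{Y-B_s}_F^2=u^2+2\ip{Y,T}-\nrm{T}_F^2\le\big(u+\nrm{\Pi T}_F\big)^2.\]
By Weyl's inequality,
$\nrm{T}=\sigma_{s+1}(B)\le\sigma_{s+1-2r}(B-Y)\le u/\sqrt{s-2r}$. Thus
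$\nrm{\Pi T}_F\le u\sqrt{2r/(s-2r)}\le\gamma u/8$.
\end{proof}

\subsection{Sublinear Time}\label{sec:sublinear}

We now construct a robust map with $O(nh)$ measurements such that $\Phi$
and $\Phi^*$ can be used quickly. We build the probes, then the left
vectors, and then the map.

Fix $k=\max\big(1,\lfloor cn/(\log n\log\log n)\rfloor\big)$, where the
constant $0<c\le1$ is small enough for the conclusion of
Lemma~\ref{lem:rip} to hold. (For $k=1$ it holds for every $\Omega$.) Put
$D=n/k$, so that $\log n\le D=O(\log n\log\log n)$. Define
\[Q=I-2H_\Omega^TH_\Omega,\qquad F=\frac1{\sqrt2}\begin{pmatrix}I\\Q\end{pmatrix}.\]
The matrix $Q$ is $H^T$ times a diagonal sign matrix times $H$. So $Q$ is
symmetric and orthogonal, $F^TF=I$, and both $F$ and $F^T$ can be applied
in time $O(n\log n)$.

\begin{definition}
A {\em seed} is a random vector $g\in\R^{2n}$ with independent entries.
Each entry is $\sqrt k$ or $-\sqrt k$ with probability $1/(2k)$ apiece, and
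is zero otherwise. The corresponding {\em probe} is $b=F^Tg\in\R^n$.
\end{definition}

A seed has $2D$ nonzero entries on average, and $\E\,bb^T=I$.

\begin{lemma}[Probes]\label{lem:probe}
For every $x\in\R^n$, a probe $b$ satisfies
$\frac16\nrm{x}_2\le\E|\ip{b,x}|\le\nrm{x}_2$.
\end{lemma}

\begin{proof}
The upper bound follows from $\E\,bb^T=I$. For the lower bound, let
$\nrm{x}_2=1$.

By Lemma~\ref{lem:rip}, every principal submatrix of $Q$ of size at most
$k$ has norm at most $1/2$. Consider a principal submatrix of size $k$ of
\[FF^T=\frac12\begin{pmatrix}I&Q\\Q&I\end{pmatrix}.\]
The block it takes from $Q$ lies inside a principal submatrix of $Q$ of
size at most $k$. So its norm is at most $\frac12(1+\frac12)=\frac34$.
Hence any $k$ coordinates of $Fx$ carry energy at most $3/4$.

Let $z$ be $Fx$ with its $k$ largest coordinates in magnitude set to zero.
Then $\nrm{z}_2^2\ge1/4$ and $\nrm{z}_\infty^2\le1/k$. Averaging over the
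entries of $g$ in the deleted coordinates gives
$\E|\ip{g,Fx}|\ge\E|\xi|$, where $\xi=\ip{g,z}$. Now $\E\xi^2=\nrm{z}_2^2$
and
\[\E\xi^4\le3\nrm{z}_2^4+k\sum_jz_j^4\le3\nrm{z}_2^4+\nrm{z}_2^2\le7\nrm{z}_2^4.\]
H\"older's inequality gives
$\E|\xi|\ge(\E\xi^2)^{3/2}/(\E\xi^4)^{1/2}\ge\nrm{z}_2/\sqrt7\ge1/6$.
\end{proof}

Seeds are dense enough that a matrix made of them has the same norm, up to
a constant, as a Gaussian matrix. This is what keeps a logarithm out of the
number of measurements.

\begin{lemma}[Seed Matrices]\label{lem:norm}
Let $L\ge2n$ and $p\ge1$. Let $R$ be an $L$-by-$2n$ matrix with independent
rows, each a sum of $p$ independent seeds. Then $\E\nrm{R}\le C_1\sqrt{pL}$
for an absolute constant $C_1\ge1$.
\end{lemma}

\begin{proof}
Let $N_{ij}\le p$ count the seeds that contribute to entry $(i,j)$, and
condition on these counts. Replace each random sign by a standard Gaussian.
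By Jensen's inequality, the original expected norm is at most
$\sqrt{\pi/2}$ times the new one. The new entries are independent Gaussians
with variances $v_{ij}=kN_{ij}$, so Lemma~\ref{lem:bvh} applies.

Since $k\le n/\log n$, we have $\max v_{ij}\cdot\log(2n)\le2pn\le pL$. It
remains to bound the row and column sums of $(N_{ij})$. There are at most
$2L$ such sums $S$, and each is binomial with mean at most $pL/k$. Hence
\[\E\max S\le\log\sum\E e^S\le\log(2L)+2pL/k.\]
Finally, $k\log L\le n\log L/\log n\le L$. Thus $\E v=O(pL)$, and the lemma
follows.
\end{proof}

\begin{lemma}[Left Vectors]\label{lem:left}
Let $M=192^2n$ and $\beta=4C_1$. There is an $M$-by-$2n$ matrix $G$ with
$O(nD)$ nonzero entries such that $A=GF$ has $\nrm{A}\le\beta\sqrt M$, and
the rows $a_i$ of $A$ satisfy
\begin{equation}\label{eq:left}
\frac1{12}\nrm{Z}_F\le\frac1M\sum_{i=1}^M\nrm{Z^Ta_i}_2\le\beta\nrm{Z}_F
\qquad\text{for all }Z\in\R^{n\times n}.
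\end{equation}
\end{lemma}

\begin{proof}
Let the rows of $G$ be independent seeds. By Lemma~\ref{lem:contract} and
$\E\nrm{b}_2^2=n$,
\[
\E\sup_{\nrm{x}_2\le1}\Big|\nrm{Ax}_1-M\,\E|\ip{b,x}|\Big|
\le4\,\E\Big\|\sum_i\varepsilon_ia_i\Big\|_2\le4\sqrt{Mn}.
\]
Consider this supremum, the norm of $G$, and the number of nonzero entries
of $G$. By Markov's inequality, with probability at least $1/4$ all three
are at most four times their expectations. Fix such a $G$. Then
$\nrm{A}\le\beta\sqrt M$ by Lemma~\ref{lem:norm}. Since $16\sqrt{Mn}=M/12$,
Lemma~\ref{lem:probe} gives $\nrm{Ax}_1\ge M\nrm{x}_2/12$ for all $x$.

Let $z_1,\dots,z_n$ be the columns of $Z$. The triangle inequality for the
vectors $(|\ip{a_i,z_j}|)_{j\le n}$ gives
\[\sum_i\nrm{Z^Ta_i}_2\ge\Big(\sum_j\nrm{Az_j}_1^2\Big)^{1/2}\ge\frac M{12}\nrm{Z}_F.\]
By Cauchy--Schwarz, the same sum is at most
$\sqrt M\nrm{AZ}_F\le\beta M\nrm{Z}_F$.
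\end{proof}

\begin{lemma}[Fast Robust Map]\label{lem:fast}
There are absolute constants $\kappa,\Lambda$ such that, for every integer
$h\ge1$, there is an $(h,\kappa,\Lambda)$-robust map of the form
\[(\Phi Z)_{il}=\frac{144}{m}\,a_i^TZb_{il},\qquad 1\le i\le M,\quad1\le l\le p,\]
where $p=O(h)$ and $m=pM=O(nh)$. In addition:
\begin{enumerate}
\item[(a)] $\Phi$ is stored in $O(nhD)$ words.
\item[(b)] For $u,v\in\R^n$, the vector $\Phi(uv^T)$ is computed in time
$O(nhD)$.
\item[(c)] For $\chi\in\R^m$, the matrix $\Phi^*\chi$ or its transpose is
applied to a vector in time $O(nhD)$.
\item[(d)] $\sum_{i,l}\ip{b_{il},x}^2=O(m)\nrm{x}_2^2$ for all $x\in\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the $a_i$ from Lemma~\ref{lem:left}, and let $b_{il}=F^Tg_{il}$ be
independent probes. Put
\[\alpha=\frac1{72},\qquad\tau=\frac{12\beta^2}{\alpha},\qquad
\kappa=\frac{\alpha}{96\tau},\qquad\Lambda=\frac{4\beta}{\alpha}.\]
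Let $\mathcal Z$ be the set of matrices of rank at most $h$ and Frobenius
norm one. For $Z\in\mathcal Z$ define
\[
f_1(Z)=\frac1m\sum_{i,l}|a_i^TZb_{il}|,\qquad
f_2(Z)=\frac1m\sum_{i,l}\big(|a_i^TZb_{il}|-\tau\big)_+.
\]

\paragraph{Expectations.}
Apply Lemma~\ref{lem:probe} with $x=Z^Ta_i$, and then~\eqref{eq:left}. This
gives $\alpha\le\E f_1(Z)\le\beta$. Since $(y-\tau)_+\le y^2/(4\tau)$,
\[\E f_2(Z)\le\frac{\nrm{AZ}_F^2}{4\tau M}\le\frac{\beta^2}{4\tau}=\frac\alpha{48}.\]

\paragraph{Deviations.}
Use Lemma~\ref{lem:contract} with $w_{il}=a_ib_{il}^T$. Because each $a_i$
is shared by $p$ measurements,
\[\sum_{i,l}\varepsilon_{il}\,a_ib_{il}^T=A^TRF,\]
where row $i$ of $R$ is $\sum_l\varepsilon_{il}g_{il}^T$. Seeds are
symmetric, so $R$ is distributed as in Lemma~\ref{lem:norm} with $L=M$.
Also $\nrm{Z}_*\le\sqrt h$ on $\mathcal Z$. Hence, for $j=1,2$,
\[
\E\sup_{Z\in\mathcal Z}|f_j(Z)-\E f_j(Z)|
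\le\frac{4\sqrt h}{pM}\cdot\beta\sqrt M\cdot C_1\sqrt{pM}
=\beta^2\sqrt{h/p}.
\]
Take $p=\lceil(240\beta^2/\alpha)^2h\rceil$, which makes this at most
$\alpha/240$.

Now consider four quantities: the two suprema, the norm of the $m$-by-$2n$
matrix with rows $g_{il}$, and the number of nonzero entries of that
matrix. With probability at least $1/5$, all four are at most five times
their expectations. Fix such an outcome. Both suprema are then at most
$\alpha/48$. The seeds have $O(mD)$ nonzero entries in all, which gives
(a). Lemma~\ref{lem:norm}, with $m$ rows of one seed each, gives (d).

\paragraph{Robustness.}
Note that $144=2/\alpha$. For $Z\in\mathcal Z$ we have
$\alpha/2\le f_1(Z)\le2\beta$, so $1\le\nrm{\Phi Z}_1\le\Lambda$. If
$|O|\le2\kappa m$, then
\[\nrm{(\Phi Z)_O}_1\le\frac2\alpha\big(2\kappa\tau+f_2(Z)\big)
\le\frac2\alpha\cdot\frac{3\alpha}{48}=\frac18.\]
Homogeneity extends both bounds to all $Z$ of rank at most $h$.

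\paragraph{Costs.}
Entry $(i,l)$ of $\Phi(uv^T)$ is $(144/m)(GFu)_i\ip{g_{il},Fv}$. Computing
$Fu$ and $Fv$ takes time $O(n\log n)=O(nD)$. The rest is one pass over the
nonzero entries of $G$ and of the seeds. This is (b). For (c), write
$\Phi^*\chi=(144/m)F^TG^TSF$, where row $i$ of $S$ is
$\sum_l\chi_{il}g_{il}^T$. The matrix $S$ is formed and applied in time
$O(mD)$, and the other factors are applied in time $O(nD)$.
\end{proof}

With this map and the parameters~\eqref{eq:params},
Algorithm~\ref{algo:weak} runs in time $O(qnr^2D)$ for $q\ge1$. Computing
$\Phi\wh X$ takes $s$ uses of~(b). Computing the factors of $V$ takes
$O(qt)$ uses of~(c) and an orthogonalization of $2t$ vectors. Truncating
$B$ takes time $O(nr^2)$.

\subsection{Toplevel System}\label{sec:toplevel}

The Toplevel system lowers $\rho$ on a fixed geometric schedule. It does
not need to detect when $\rho$ passes the noise level, because the steps
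after that point are too short to do harm.

\begin{thm}[Toplevel]\label{thm:toplevel}
Let $\Phi$ be the map of Lemma~\ref{lem:fast}, with $h$ as
in~\eqref{eq:params}. Then $\Phi$ and Algorithm~\ref{algo:top} satisfy
Theorem~\ref{thm:main}.
\end{thm}

\begin{algorithm}
\caption{The Toplevel system.}\label{algo:top}
\begin{algorithmic}
\STATE Input: $\mu=\Phi X+\nu$, rank $r$, tolerance $\delta$
\STATE $J\leftarrow\lceil(8/\gamma)\log(2\Lambda/\delta)\rceil$;\quad
$q\leftarrow\lceil\log(9\sqrt n\,J/\delta)\rceil$
\STATE $\wh X^{(0)}\leftarrow0$;\quad $\rho_0\leftarrow2\trim(\mu)$
\FOR{$j=0$ to $J-1$}
\STATE $\wh X^{(j+1)}\leftarrow$ output of Algorithm~\ref{algo:weak} on $\mu,\wh X^{(j)},\rho_j,q$
\STATE $\rho_{j+1}\leftarrow(1-\gamma/8)\rho_j$
\ENDFOR
\RETURN $\wh X=\wh X^{(J)}$
\end{algorithmic}
\end{algorithm}

\begin{proof}
We first move the tail of $X$ into the noise. Split the SVD of $X$ into
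consecutive groups of $r$ terms, $X=X^{[1]}+X^{[2]}+\cdots$. Then
$\|X^{[j+1]}\|_F\le\|X^{[j]}\|_*/\sqrt r$, so
\[\sum_{j\ge3}\|X^{[j]}\|_F\le\theta,\qquad\text{where }\theta=\nrm{X-X_r}_*/\sqrt r.\]
Put $Y=X^{[1]}+X^{[2]}$. Then $\nrm{X-Y}_F\le\theta$ and
$\nrm{\Phi(X-Y)}_1\le\Lambda\theta$. Let $o$ consist of the
$\lfloor\kappa m\rfloor$ entries of $\nu$ of largest magnitude. We have
\[\mu=\Phi Y+e+o,\qquad\nrm{e}_1\le\eta:=\Lambda\theta+\trim(\nu),\]
as Lemma~\ref{lem:weak} requires.

Next we bound the starting value $\rho_0$. Deleting the support of $o$ from
$\mu$ shows that $\trim(\mu)\le\Lambda\nrm{Y}_F+\eta$. Deleting both that
support and the entries removed by $\trim$, at most $2\kappa m$ in all,
shows that $\trim(\mu)\ge\frac78\nrm{Y}_F-\eta$. Hence
\begin{equation}\label{eq:init}
\nrm{Y}_F\le\tfrac47\rho_0+\tfrac87\eta\le\max(\rho_0,16\eta),
\qquad\rho_0\le2\Lambda\nrm{X}_F+2\eta.
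\end{equation}

Each power iteration uses fresh coins, so all of them succeed with
probability at least $1-9\sqrt n\,J4^{-q}\ge1-\delta$. Assume they do. Let
$j^*$ be the first $j\le J$ with $\rho_j<16\eta$, or $j^*=J$ if there is
none.

\begin{invariant}
For $0\le j\le j^*$ we have $\|Y-\wh X^{(j)}\|_F\le\max(\rho_j,16\eta)$.
\end{invariant}

This holds for $j=0$ by~\eqref{eq:init}, and Lemma~\ref{lem:weak}(b)
maintains it.

If $\rho_{j^*}\ge16\eta$, then $j^*=J$. By~\eqref{eq:init} and the choice
of $J$,
\[\|Y-\wh X\|_F\le\rho_J\le\frac{\delta}{2\Lambda}\rho_0\le\delta\nrm{X}_F+\eta.\]
Otherwise $\rho_{j^*}<16\eta$. By Lemma~\ref{lem:weak}(a), the remaining
steps move the estimate by at most
$2\gamma\Lambda\sum_{j\ge j^*}\rho_j\le16\Lambda\rho_{j^*}$ in total. So
$\|Y-\wh X\|_F\le16(1+16\Lambda)\eta$. In both cases, adding
$\nrm{X-Y}_F\le\theta$ gives the stated error.

The number of measurements, the normalization and the storage come from
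Lemma~\ref{lem:fast}, since $r\le h=O(r)$. The time is $O(Jqnr^2D)$, with
$J=O(\log(1/\delta))$ and $q=O(\log(n/\delta))$.
\end{proof}

\section{Consequences and Optimality}\label{sec:conseq}

\subsection{Nuclear Norm}

The guarantee of~\cite{PS12} is $\ell_1\le(1+\epsilon)\ell_1$. For its
matrix version we determine the number of measurements, including the
dependence on $\epsilon$. The lower bound adapts an argument of Nelson,
Nguyen and Woodruff~\cite{NNW14} for vectors.

\begin{thm}\label{thm:eps}
Let $1\le r\le n$ and $0<\epsilon\le1$. There is a map with
$O(n\min(n,r/\epsilon^2))$ measurements from which, for every $X$ and every
$0<\delta\le1/2$, a decoder finds with probability at least $1-\delta$ a
matrix $\widetilde X$ with
\[\|\widetilde X-X\|_*\le(1+\epsilon)\nrm{X-X_r}_*+\delta\nrm{X}_F.\]
The output has rank at most $r$, and the time is
$nr^2\epsilon^{-4}\log^{O(1)}(n/\delta)$. Conversely, any linear map with
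this error guarantee has at least $\frac16n\min(n,r/\epsilon^2)$
measurements, whatever the decoding time and the rank of the output.
\end{thm}

\begin{proof}
{\em Upper bound.} Apply Theorem~\ref{thm:main} with rank
$\min(n,\lceil16C^2r/\epsilon^2\rceil)$ and tolerance $\delta/(4\sqrt r)$.
Then $\Delta=X-\wh X$ satisfies
\[4\sqrt r\nrm{\Delta}_F\le\epsilon\nrm{X-X_r}_*+\delta\nrm{X}_F.\]
Return $\widetilde X=\wh X_r$. Let $P_1,P_2$ project onto the first $r$
left and right singular vectors of $\wh X$, and write $P_i^\perp=I-P_i$.
Then
\[X-\wh X_r=P_1^\perp XP_2^\perp+\big(\Delta-P_1^\perp\Delta P_2^\perp\big).\]
The second term has rank at most $2r$ and Frobenius norm at most
$\nrm{\Delta}_F$. Its nuclear norm is thus at most
$\sqrt{2r}\nrm{\Delta}_F$. For the first term, deleting off-diagonal blocks
cannot increase the nuclear norm, so
$\|P_1^\perp XP_2^\perp\|_*\le\nrm{X}_*-\nrm{P_1XP_2}_*$. Moreover
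\[\nrm{P_1XP_2}_*\ge\|\wh X_r\|_*-\sqrt r\nrm{\Delta}_F\ge\nrm{X_r}_*-2\sqrt r\nrm{\Delta}_F,\]
because the sum of the first $r$ singular values is a norm. Altogether,
$\|X-\wh X_r\|_*\le\nrm{X-X_r}_*+4\sqrt r\nrm{\Delta}_F$.

{\em Lower bound.} Let $Z$ lie in the kernel of the map. The signals $Z_r$
and $Z_r-Z$ have the same measurements, so for $\delta<1/2$ some output is
valid for both. Letting $\delta\to0$ gives
$\nrm{Z}_*\le(1+\epsilon)\nrm{Z-Z_{2r}}_*$. Hence
\begin{equation}\label{eq:nsp}
\nrm{Z_r}_*\le\frac{\epsilon}{1+\epsilon}\nrm{Z}_*.
\end{equation}
In particular, no nonzero matrix supported on $r$ columns is in the kernel,
so $m\ge nr$.

Let $w=\lceil2m/n\rceil$, so that $r\le w\le3m/n$. If $w>n$ we are done.
Otherwise, consider the matrices supported on the first $w$ columns. Those
in the kernel form a subspace of dimension at least $nw/2$; let $\Pi$
project onto it. Let $U$ have $r$ entries $\pm1$, with independent signs,
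placed uniformly in distinct rows and in distinct columns among these $w$.
The $nw$ entries of $U$ are uncorrelated with variance $r/(nw)$. Therefore
$\E\nrm{\Pi U}_F^2\ge r/2$.

Fix $U$ such that $Z=\Pi U$ has $\nrm{Z}_F^2\ge r/2$. Since $U$ has rank
$r$ and norm one, \eqref{eq:nsp} gives
\[\nrm{Z}_F^2=\ip{Z,U}\le\nrm{Z_r}_*\le\epsilon\nrm{Z}_*\le\epsilon\sqrt w\nrm{Z}_F.\]
Thus $w\ge r/(2\epsilon^2)$, and $m\ge nr/(6\epsilon^2)$.
\end{proof}

\subsection{Phase Retrieval}

Our measurements have rank one, so they can be read from intensities by the
polarization identity, as in~\cite{ABFM14}.

\begin{cor}\label{cor:phase}
There are $m'=O(n)$ vectors $w_j\in\mathbb C^n$, with
$\frac1{m'}\sum_j|w_j^Tx|^2=O(\nrm{x}_2^2)$ for all $x$, such that the
following holds for every $x\in\mathbb C^n$. Suppose we observe
$|w_j^Tx|^2+\nu_j$ for each $j$, and any $\kappa m'/4$ of these values are
then replaced arbitrarily. In time $n\log^{O(1)}(n/\delta)$, with
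probability at least $1-\delta$, we can find $\wh x$ with
\[\nrm{\wh x\wh x^*-xx^*}_F\le O\Big(\frac1{m'}\sum_j|\nu_j|\Big)+\delta\nrm{x}_2^2.\]
\end{cor}

\begin{proof}
The map $K\mapsto\operatorname{Re}K+\operatorname{Im}K$ is an isometry from
Hermitian matrices onto real matrices. It sends $xx^*$ to a matrix $X$
whose columns lie in the span of $\operatorname{Re}x$ and
$\operatorname{Im}x$. Use Theorem~\ref{thm:main} with $r=2$ and tolerance
$\delta/2$. For each of its pairs $(a,b)$, observe the four intensities
$I_j=|(a+\mathrm i^jb)^Tx|^2$, $0\le j\le3$. Then
\[a^Txx^*b=\tfrac14\sum_j\mathrm i^jI_j,\qquad\text{so}\qquad
a^TXb=\tfrac14(I_0+I_1-I_2-I_3).\]
Here $m'=4m$, and at most $\kappa m$ of the derived measurements are
corrupted. Decode $X$ and map the estimate back to a Hermitian matrix,
which has rank $O(1)$. Return the nearest matrix of the form
$\wh x\wh x^*$; this at most doubles the error. The bound on the mean
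intensity follows from $\nrm{A}\le\beta\sqrt M$ and
Lemma~\ref{lem:fast}(d).
\end{proof}

\subsection{Tensors}

A tensor has rank at most $r$ if it is a sum of $r$ outer products. Forbes
and Shpilka~\cite{FS12} reduce exact tensor recovery to matrix recovery.
Since our decoder tolerates noise, it can be composed with itself in a
similar way.

\begin{cor}\label{cor:tensor}
Fix $d\ge2$. For $r\le n$ there is a linear map $\Phi_d$ on
$(\R^n)^{\otimes d}$ with $O(nr^{d-1})$ measurements such that every $T$ of
rank at most $r$ has $\nrm{T}_F\le\nrm{\Phi_dT}_1\le n^{O(1)}\nrm{T}_F$.
For every such $T$ and every $\nu$, given $\Phi_dT+\nu$, we can find a sum
$\wh T$ of $O(r^{d-1})$ outer products with
\[\|\wh T-T\|_F\le O(\nrm{\nu}_1)+\delta\nrm{T}_F.\]
This takes time $nr^d\log^{O(1)}(n/\delta)$ and succeeds with probability
at least $1-\delta$. The constants depend on $d$.
\end{cor}

\begin{proof}
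The case $d=2$ is Theorem~\ref{thm:main}. Let $\Phi_{d-1}$ have $m'\ge n$
measurements. For $u\in\R^n$, let $T(u)$ be the contraction of the first
index of $T$ with $u$; it has rank at most $r$. Define the $n$-by-$m'$
matrix $X$ by $X^Tu=\sqrt{m'}\,\Phi_{d-1}T(u)$. Then $X$ has rank at most
$r$, and $\nrm{T(u)}_F\le\nrm{X^Tu}_2\le n^{O(1)}\nrm{T(u)}_F$. Set
$\Phi_dT=\Phi X$, with $\Phi$ from Theorem~\ref{thm:main} in dimension
$m'$. The count and the norm bounds follow.

To decode, recover $X$ with tolerance $\delta'$ and truncate to rank $r$,
which at most doubles the error. Call the result $\wh X$. Let
$u_1,\dots,u_n$ be an orthonormal basis such that the span of
$u_1,\dots,u_r$ contains the columns of $\wh X$. Only these $r$ vectors are
computed. Put $e_j=\|(X-\wh X)^Tu_j\|_2$.

For $j>r$ we have $\nrm{T(u_j)}_F\le e_j$. For $j\le r$, the vector
$\wh X^Tu_j/\sqrt{m'}$ is within $e_j$ of $\Phi_{d-1}T(u_j)$ in $\ell_1$.
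By induction we obtain $\wh T_j$ within
$O(e_j)+\delta'\nrm{T(u_j)}_F$ of $T(u_j)$. Return
$\wh T=\sum_{j\le r}u_j\otimes\wh T_j$. Summing squares bounds its error by
$O(\|X-\wh X\|_F)+\delta'\nrm{T}_F$.

Taking $\delta'=\delta/n^{O(1)}$ gives the stated error and probability.
The time is $m'r^2\log^{O(1)}(n/\delta)$ plus that of $r$ recursive calls.
\end{proof}

\section{Open Problems}\label{sec:open}

\paragraph{Sparse vectors.}
We have not resolved the vector question that follows from~\cite{PS12}: a
forall system with $O(k\log(N/k))$ measurements and decoding time
$k\log^{O(1)}N$. Our decoder finds the large singular directions of
$\Phi^*\chi$ by power iteration. We know no equally fast way to find the
large coordinates of the corresponding vector.

\paragraph{Dependence on the rank.}
Our time exceeds the size of the output by a factor of about $r$. Can
measurements with a block structure, together with fast matrix
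multiplication, bring $nr^2$ down to $nr^{\omega-1}$?

\paragraph{Removing randomness.}
Our map is not explicit, and the fast decoder tosses coins. It would be
interesting to remove either use of randomness at the same costs.

\paragraph{Tensors.}
Corollary~\ref{cor:tensor} is measurement-optimal for constant rank, but
not known to be so beyond that. Its map has polynomial distortion, and it
does not cover tensors that are only approximately of low rank. A full
analogue of Theorem~\ref{thm:main} is open.

\end{document}
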